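\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Higher Order Fluctuation Expansions\\
for Nonlinear Stochastic Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The higher order fluctuation expansions of Gess, Wu and Zhang for stochastic
heat equations with non-conservative and conservative noise are given a short,
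self-contained proof. For smooth diffusion coefficients, the error of order $n$
is bounded by the error of order $n-1$ and one scalar Taylor remainder. The
maximal $L^p$-regularity needed for conservative noise is derived in a few lines
from It\^o's formula and convexity. For irregular coefficients, comparison with
solutions started from constants replaces Moser iteration and gives a larger
scaling regime.
\end{abstract}

\noindent\textbf{MSC 2010}: 60H15

\tableofcontents

\section{Introduction}

Heat equations driven by weak noise with a short correlation length serve as
continuum descriptions of particle systems. The symmetric simple exclusion
process, for instance, is modelled by conservative noise with coefficient
$\sqrt{u(1-u)}$, see \cite{DFG}. The deterministic heat flow gives the law of
large numbers, and the first correction gives the Gaussian fluctuations. Gess,
Wu and Zhang \cite{GWZ} obtained the corrections of every order for the It\^o
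equations
\begin{align}
\partial_tu^{\eps,\delta}&=\Delta u^{\eps,\delta}
 +\eps^{\frac12}G(u^{\eps,\delta})\xi^\delta,\label{SHE1}\\
\partial_tu^{\eps,\delta}&=\Delta u^{\eps,\delta}
 +\eps^{\frac12}\nabla\cdot\big(G(u^{\eps,\delta})\xi^\delta\big),\label{SHE2}
\end{align}
on $[0,T]\times\Td$, with initial datum $u_0\in L^\infty(\Td)$. The noise
$\xi^\delta$ is space-time white noise mollified in space at scale
$\delta\in(0,\frac12]$, as specified in Section \ref{sec-noise}. It is scalar in
\eqref{SHE1} and $\R^d$-valued in \eqref{SHE2}. For \eqref{SHE1} with $d=1$, the
value $\delta=0$ is also allowed. The purpose of this paper is to give a short
proof of the three main theorems of \cite{GWZ}.

The terms of the expansion are defined recursively. Let $\bar u^{0,\delta}$ be
the solution of the heat equation with datum $u_0$. For $k\ge1$, let
$\bar u^{k,\delta}$ be the mild solution, with zero initial datum, of
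\begin{equation}\label{coe}
\partial_t\bar u^{k,\delta}=\Delta\bar u^{k,\delta}+\sigma_{k-1}\xi^\delta,
\qquad\text{resp.}\qquad
\partial_t\bar u^{k,\delta}=\Delta\bar u^{k,\delta}
 +\nabla\cdot(\sigma_{k-1}\xi^\delta),
\end{equation}
where
\begin{equation}\label{sigma}
\sigma_{k-1}=\sum_{l=0}^{k-1}\frac{G^{(l)}(\bar u^{0,\delta})}{l!}
 \mathcal J^\delta(k,l),\qquad
\mathcal J^\delta(k,l)=\sum\frac{l!}{q_1!\cdots q_{k-l}!}
 \prod_{j=1}^{k-l}(\bar u^{j,\delta})^{q_j}.
\end{equation}
The last sum runs over the integers $q_j\ge0$ with $\sum_jq_j=l$ and
$\sum_jjq_j=k-1$. In particular, $\sigma_0=G(\bar u^{0,\delta})$. The error of
the expansion is
\[
R_n^{\eps,\delta}=u^{\eps,\delta}-\sum_{j=0}^n\eps^{\frac j2}\bar u^{j,\delta}.
\]
Throughout, $i=1$ refers to \eqref{SHE1} and $i=2$ to \eqref{SHE2}. The
singularity of the noise is measured by
\[
K_1=\begin{cases}1,&d=1,\\ \log(1/\delta),&d=2,\\ \delta^{2-d},&d\ge3,\end{cases}
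\qquad\qquad K_2=\delta^{-d}.
\]

\begin{theorem}[Non-conservative noise]\label{main-1}
Let $n\ge0$, $G\in C_b^n(\R)$ and $p\in[1,\infty)$. There is a constant $C$,
independent of $\eps$, $\delta$ and $u_0$, such that for all $\eps>0$ every mild
solution of \eqref{SHE1} satisfies
\[
\sup_{t\in[0,T],\,x\in\Td}\E\big|R_n^{\eps,\delta}(t,x)\big|^p
\le C\eps^{\frac{np}2}\big(\eps K_1^{n+1}\big)^{\frac p2}.
\]
\end{theorem}

\begin{theorem}[Conservative noise]\label{main-2}
Let $n\ge0$, $G\in C_b^n(\R)$ and $p\in[1,\infty)$. There is a constant $C$,
independent of $\eps$, $\delta$ and $u_0$, such that for all $\eps>0$ every mild
solution of \eqref{SHE2} satisfies
\[
\E\big\|R_n^{\eps,\delta}\big\|_{L^p([0,T]\times\Td)}^p
\le C\eps^{\frac{np}2}\big(\eps K_2^{n+1}\big)^{\frac p2}.
\]
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{GWZ}, without the assumption
$\eps K_i^{n+1}\to0$ made there. That assumption is needed only to conclude that
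the error is $o(\eps^{n/2})$.

The proof in \cite{GWZ} expands $G$ around $\bar u^{0,\delta}$ and then expands
each power of $u^{\eps,\delta}-\bar u^{0,\delta}$. It matches the resulting
multi-indices by a lemma on integer partitions and estimates six families of
error terms. We instead replace $u^{\eps,\delta}$ inside $G$ by its expansion of
order $n-1$, at the cost of $\|G'\|_\infty|R^{\eps,\delta}_{n-1}|$. What is left
is a $C^n$ function of the real variable $\eps^{1/2}$ whose Taylor coefficients
are the $\sigma_k$. One application of Taylor's theorem closes the induction,
for both types of noise at once.

For conservative noise, \cite{GWZ} also imports Krylov's parabolic
Littlewood--Paley inequality. We prove the required estimate directly, by
comparing It\^o's formula with the decay of an $L^p$-norm along the heat flow.

Coefficients such as $\sqrt u$ are smooth only near the range of the initial
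datum. Fix $\gamma>0$ and put
\[
b_-=\operatorname{ess\,inf}u_0,\qquad b_+=\operatorname{ess\,sup}u_0,\qquad
I=[b_--\gamma,\,b_++\gamma].
\]
Following \cite{GWZ}, the local solution $(u^{\eps,\delta},\tau)$ is run until
the time $\tau\le T$ at which its essential range leaves $I$, and is kept
constant afterwards. Its construction is given in Section \ref{sec-irr}.

\begin{theorem}[Irregular coefficients]\label{main-3}
Let $n\ge0$ and $G\in C^{\max\{n,2\}}(I)$. Let $\delta=\delta(\eps)$ be such
that, as $\eps\to0$,
\begin{equation}\label{regime}
\eps K_i^{n+1}\to0\qquad\text{and}\qquad
\eps\delta^{-\kappa}K_i\to0\ \text{ for some }\kappa\in(0,1).
\end{equation}
The second condition is omitted if $i=d=1$. Then the local solution exists for
all small $\eps$, with $\tau>0$ almost surely, and $\PP(\tau<T)\to0$. Moreover:
\begin{description}
\item[(i)] (Non-conservative noise) For every $(t,x)\in[0,T]\times\Td$,
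$\eps^{-\frac n2}R_n^{\eps,\delta}(t,x)\to0$ in probability.
\item[(ii)] (Conservative noise) For every $p\in[1,\infty)$,
$\eps^{-\frac n2}\|R_n^{\eps,\delta}\|_{L^p([0,T]\times\Td)}\to0$ in
probability.
\end{description}
\end{theorem}

This contains Theorem 1.3 of \cite{GWZ}. There $G$ is smooth on $I$, and the
second condition in \eqref{regime} is replaced by the stronger requirement
$\eps\delta^{-d}\to0$ for $i=1$ and $\eps\delta^{-d-2}\to0$ for $i=2$. For
$n\ge1$, our second condition follows from the first unless $i=1$ and $d=2$.

\subsection{Comments on the literature}

The expansions, the two norms in which they are measured, and the reduction of
irregular to smooth coefficients by truncation are due to \cite{GWZ}. References
to numbered statements of that paper follow its arXiv version. Defining the
terms of a small noise expansion by differentiation in the noise parameter is
classical, see Freidlin and Wentzell \cite[Chapter 2]{FW}. Related expansions
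are proved by Albeverio, Di Persio and Mastrogiacomo \cite{ADM}, Albeverio and
Smii \cite{AS}, and recently by Wang and Wu \cite{WW}.

Lemma \ref{lem-noncons} below is \cite[Lemma 3.2]{GWZ}, and its proof is the
usual moment computation of Walsh \cite{Walsh} and Dalang \cite{Dalang}. The
inequality in Lemma \ref{lem-cons} is due to Krylov \cite{Kry94} on $\R^d$, who
used harmonic analysis. Van Neerven, Veraar and Weis \cite{NVW} extended it by
means of the $H^\infty$-calculus. We have not found the proof given here in the
literature. It uses the heat flow identity behind Stein's Littlewood--Paley
theory \cite{Stein}, applied to a pair of functions in the spirit of the Bellman
function method \cite{PV}.

The exit time is controlled in \cite{GWZ} by a Moser iteration adapted from
\cite{DFG}. We use two standard devices instead. One is the factorization method
of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ}. The other is comparison through
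It\^o's formula for an approximation of the positive part, see for example
\cite{Kry13,DHV}, combined with smoothing of the noise as in \cite{CH}. Both
arguments are written out below.

\subsection{Structure of the paper}

Section \ref{sec-prel} fixes the setting. Section \ref{sec-max} contains one
estimate on stochastic convolutions for each type of noise. Theorems
\ref{main-1} and \ref{main-2} are proved in Section \ref{sec-smooth}, and
Theorem \ref{main-3} in Section \ref{sec-irr}. Section \ref{sec-app} treats the
square root coefficients.

\section{Preliminaries}\label{sec-prel}

\subsection{Notations}

We work on a filtered probability space satisfying the usual conditions. The
torus is $\Td=\R^d/\mathbb Z^d$, the heat semigroup is $S(t)$, and its kernel is
$P_t$. The symbol $|\cdot|$ denotes the Euclidean or the $\ell^2$-norm, and
$C_b^n(\R)$ consists of the functions whose derivatives of order $0,\dots,n$ are
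bounded and continuous. For a random field $g$ on $[0,T]\times\Td$, set
\[
[g]_p=\sup_{t,x}\|g(t,x)\|_{L^p(\Omega)},\qquad
\|g\|_p=\|g\|_{L^p(\Omega\times[0,T]\times\Td)}.
\]
We write $N_p(g)=[g]_p$ if $i=1$, and $N_p(g)=\|g\|_p$ if $i=2$. In both cases
$N_p$ is monotone in $|g|$, is finite on constants, and satisfies
$N_p(|g|^r)=N_{pr}(g)^r$ for $r\ge1$.

The indices $\eps,\delta$ are dropped from now on. Constants $C$ may depend on
$G$, $n$, $d$, $T$, on the exponents in use and on the integer $m$ below. They
do not depend on $\eps$ or $\delta$ unless this is stated. We use only textbook
stochastic calculus \cite{DZ}, including the scalar Burkholder--Davis--Gundy
(BDG) inequality
$\|M_t\|_{L^p(\Omega)}^2\le C\|\langle M\rangle_t\|_{L^{p/2}(\Omega)}$ for
$p\ge2$ and continuous local martingales $M$ with $M_0=0$.

\subsection{The noise and mild solutions}\label{sec-noise}

As in \cite{GWZ}, fix an integer $m\ge1$ with $4m>d-2$, and let
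$\eta=\eta_\delta$ be the kernel of $(1-\delta^2\Delta)^{-m}$. It is even, and it
is nonnegative because
$(1-\delta^2\Delta)^{-1}=\int_0^\infty e^{-r}S(\delta^2r)\,dr$. Its Fourier
coefficients are $\hat\eta(k)=(1+4\pi^2\delta^2|k|^2)^{-m}$. Using
$\hat\eta(k)\le\min\{1,(\delta|k|)^{-2m}\}$ and splitting the sum at
$|k|=1/\delta$, we get for real $a$ with $a+d<4m$
\begin{equation}\label{sum}
\sum_{k\in\mathbb Z^d\setminus\{0\}}|k|^a\hat\eta(k)^2\le C
\begin{cases}1,&a+d<0,\\ \log(1/\delta),&a+d=0,\\ \delta^{-a-d},&a+d>0.\end{cases}
\end{equation}
For conservative noise we take $4m>d$, so that $\|\eta\|_{L^2}^2\le CK_2$.

\begin{remark}
The condition $4m>d$ is implicit in \cite{GWZ}, where the bound
$\|\eta\|_{L^2}^2\le C\delta^{-d}$ is used for conservative noise. It is also
necessary. For $G\equiv1$ and $t>0$, the It\^o isometry gives
$\E\|R_0(t)\|_{L^2}^2=\frac\eps2\sum_k(1-e^{-8\pi^2|k|^2t})\hat\eta(k)^2$, which
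is infinite if $4m\le d$.
\end{remark}

Let $(e_j)$ be the real trigonometric basis of $L^2(\Td)$, and put
$\psi_j=\eta*e_j$ and $\psi=(\psi_j)_j$. The noise is
$\xi^\delta=\sum_j\psi_j\dot\beta_j$, where the $\beta_j$ are independent
Brownian motions, scalar if $i=1$ and $d$-dimensional if $i=2$. Write
$D_hf=f(\cdot+h)-f$. If $\eta\in L^2$, Parseval's identity gives, for all $x$
and $h$,
\begin{equation}\label{psi}
|\psi(x)|=\|\eta\|_{L^2},\qquad |D_h\psi(x)|=\|D_h\eta\|_{L^2}.
\end{equation}
For predictable $g$, define the stochastic convolutions
\[
\cI_1g(t)=\sum_j\int_0^tS(t-s)\big(g(s)\psi_j\big)\,d\beta_j(s),\qquad
\cI_2g(t)=\sum_j\int_0^t\nabla S(t-s)\big(g(s)\psi_j\big)\cdot d\beta_j(s).
\]
We always choose predictable versions. A mild solution is a predictable field
$u$ satisfying the first of the following identities, and the second is the mild
form of \eqref{coe}:
\begin{equation}\label{mild}
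u=\bar u^0+\eps^{\frac12}\cI_iG(u),\qquad\qquad
\bar u^k=\cI_i\sigma_{k-1}\quad(k\ge1).
\end{equation}
For $i=1$, the value of a solution at a point $(t,x)$ is the one given by the
right-hand side.

\section{Estimates on stochastic convolutions}\label{sec-max}

This section proves that, for $i=1,2$ and $p\ge2$,
\begin{equation}\label{key}
N_p(\cI_ig)\le CK_i^{\frac12}N_p(g).
\end{equation}

\subsection{The case of non-conservative noise}

\begin{lemma}\label{lem-noncons}
For $p\ge2$ and predictable $g$, we have $[\cI_1g]_p\le CK_1^{1/2}[g]_p$.
\end{lemma}

\begin{proof}
By Parseval's identity,
$|S(r)(g(s)\psi)(x)|=\|\eta*(P_r(x-\cdot)g(s))\|_{L^2}$. The kernels $\eta$ and
$P_r$ are nonnegative, so Minkowski's inequality moves the $L^p(\Omega)$-norm
inside both the $L^2$-norm and the convolution. This gives
\begin{equation}\label{slice}
[S(r)(g\psi)]_p\le\|S(r)\eta\|_{L^2}\,[g]_p.
\end{equation}
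By the BDG and Minkowski inequalities,
\[
[\cI_1g]_p^2\le C[g]_p^2\int_0^T\|S(r)\eta\|_{L^2}^2\,dr
\le C[g]_p^2\Big(T+\sum_{k\ne0}|k|^{-2}\hat\eta(k)^2\Big).
\]
Now apply \eqref{sum} with $a=-2$.
\end{proof}

\subsection{The case of conservative noise}

For a predictable $\ell^2$-valued field $f=(f_j)$, set
\[
\cC f(t)=\sum_j\int_0^t\nabla S(t-s)f_j(s)\cdot d\beta_j(s).
\]
Since $\cI_2g=\cC(g\psi)$ and $|g\psi|=\|\eta\|_{L^2}|g|$, the next lemma gives
\eqref{key} for $i=2$.

\begin{lemma}[Maximal $L^p$-regularity]\label{lem-cons}
For $p\ge2$, we have $\|\cC f\|_p\le p\|f\|_p$.
\end{lemma}

\begin{proof}
By density, we may assume that $f$ has finitely many nonzero components, each a
trigonometric polynomial in $x$ of bounded degree with bounded predictable
coefficients. Then $v=\cC f$ is smooth in $x$ and $\|v\|_p<\infty$. We may also
assume $\|v\|_p>0$.

For fixed $(t,x)$, the process $s\mapsto S(t-s)v(s)(x)$ is a martingale on
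$[0,t]$. It starts at $0$, ends at $v(t,x)$, and its quadratic variation has
density $|\nabla S(t-s)f(s)(x)|^2$. Apply It\^o's formula to the $p$-th power of
its absolute value, integrate over $(t,x)$, and put $r=t-s$:
\begin{equation}\label{ito}
\|v\|_p^p\le\frac{p(p-1)}2\,\E\int_0^T\!\!\int_0^\infty\!\!\int_{\Td}
|S(r)v(s)|^{p-2}\,|\nabla S(r)f(s)|^2\,dx\,dr\,ds.
\end{equation}
The Hessian of $y\mapsto|y|^p$ on a Euclidean space is at least $p|y|^{p-2}$
times the identity. Hence, for any smooth vector-valued function $F$,
integration by parts gives
\[
p\int_{\Td}|S(r)F|^{p-2}\,|\nabla S(r)F|^2\,dx
\le-\frac{d}{dr}\int_{\Td}|S(r)F|^p\,dx.
\]
Take $F=(v(s),\mu f(s))$ with a constant $\mu>0$. Then $|S(r)F|\ge|S(r)v(s)|$
and $|\nabla S(r)F|\ge\mu|\nabla S(r)f(s)|$. Integrating in $r$ and inserting
the result into \eqref{ito}, we obtain
\begin{equation}\label{mu}
\|v\|_p^p\le\frac{p-1}{2\mu^2}\big\|v^2+\mu^2|f|^2\big\|_{p/2}^{p/2}
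\le\frac{p-1}{2\mu^2}\big(\|v\|_p^2+\mu^2\|f\|_p^2\big)^{\frac p2}.
\end{equation}
The choice $\mu^2=2\|v\|_p^2/(p\|f\|_p^2)$ yields
$\|v\|_p^2\le\frac{p(p-1)}4(1+\frac2p)^{p/2}\|f\|_p^2\le p^2\|f\|_p^2$.
\end{proof}

\begin{remark}
For $p=2$, letting $\mu\to\infty$ in \eqref{mu} gives
$\|\cC f\|_2^2\le\frac12\|f\|_2^2$. By Banach's fixed point theorem,
\eqref{SHE2} therefore has a unique mild solution when
$\eps\|\eta\|_{L^2}^2\|G'\|_\infty^2<2$. This is the role of the restriction
$\eps<\eps_0$ in \cite[Theorem 1.2]{GWZ}. For \eqref{SHE1} with Lipschitz $G$,
well-posedness is classical \cite{Walsh,Dalang}.
\end{remark}

\section{The expansion for smooth coefficients}\label{sec-smooth}

\subsection{A scalar Taylor estimate}

By the multinomial theorem, $\mathcal J^\delta(k+1,l)$ is the coefficient of
$\lambda^k$ in $(\sum_{j\ge1}\lambda^j\bar u^j)^l$. Taylor's formula for $G$ at
$\bar u^0$ thus turns \eqref{sigma} into
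\begin{equation}\label{generating}
\sigma_k=\frac1{k!}\,\frac{d^k}{d\lambda^k}\Big|_{\lambda=0}
G\Big(\sum_{j=0}^{n-1}\lambda^j\bar u^j\Big),\qquad 0\le k<n.
\end{equation}
We make no further use of \eqref{sigma}.

\begin{lemma}\label{lem-taylor}
Let $n\ge1$, $G\in C_b^n(\R)$ and $a_0,\dots,a_{n-1}\in\R$. Put
\[
\varphi(\lambda)=G\Big(\sum_{j=0}^{n-1}\lambda^ja_j\Big),\qquad
c_k=\frac{\varphi^{(k)}(0)}{k!},\qquad A=\max_{1\le j<n}|a_j|^{1/j},
\]
with the conventions $A=0$ if $n=1$, and $0^0=1$. There is $C=C(G,n)$ such that
\[
|c_k|\le CA^k\quad(0\le k<n),\qquad
\Big|\varphi(\lambda)-\sum_{k=0}^{n-1}c_k\lambda^k\Big|\le C(\lambda A)^n
\quad(\lambda\ge0).
\]
\end{lemma}

\begin{proof}
If $A=0$, then $\varphi$ is constant and the claim is clear. Otherwise,
replacing $a_j$ by $a_j/A^j$ and $\lambda$ by $\lambda A$ reduces the claim to
the case $A=1$. Then $|a_j|\le1$ for $j\ge1$, so by the chain rule the
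derivatives of $\varphi$ of order $0,\dots,n$ are bounded on $[0,1]$ by a
constant $C(G,n)$. This gives the first estimate and, by Taylor's theorem, the
second one for $\lambda\le1$. For $\lambda>1$, each of the terms
$\varphi(\lambda)$ and $c_k\lambda^k$ is at most $C\lambda^n$ in absolute value.
\end{proof}

\subsection{Proofs of Theorems \ref{main-1} and \ref{main-2}}

Write $\lambda=\eps^{1/2}$, $K=K_i$ and $\cI=\cI_i$. We prove by induction on
$n$ that, for $G\in C_b^n(\R)$ and all $p\ge2$,
\begin{equation}\label{induction}
N_p(\bar u^j)\le CK^{\frac j2}\quad(1\le j\le n),\qquad\qquad
N_p(R_n)\le C(\eps K)^{\frac{n+1}2}.
\end{equation}
The second bound is the assertion of both theorems for $p\ge2$. The range $p<2$
then follows from H\"older's inequality.

For $n=0$, we have $R_0=\lambda\cI G(u)$ with $G$ bounded, so \eqref{key}
applies.

Let $n\ge1$, and assume \eqref{induction} for $n-1$. Apply Lemma
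\ref{lem-taylor} at each $(\omega,t,x)$ with $a_j=\bar u^j$. By
\eqref{generating}, $c_k=\sigma_k$. For $k\in\{n-1,n\}$ with $k\ge1$, the
induction hypothesis gives
\[
N_p(A^k)\le\sum_{j=1}^{n-1}N_{pk/j}(\bar u^j)^{k/j}\le CK^{\frac k2},
\]
and for $k=0$ the bound $N_p(A^0)\le C$ is trivial. Since
$|\sigma_{n-1}|\le CA^{n-1}$, estimate \eqref{key} shows that
$\bar u^n=\cI\sigma_{n-1}$ is well defined and that $N_p(\bar u^n)\le CK^{n/2}$.

By \eqref{mild},
\[
R_n=\lambda\,\cI\Big(G(u)-\sum_{k=0}^{n-1}\lambda^k\sigma_k\Big).
\]
Add and subtract $\varphi(\lambda)=G(u-R_{n-1})$ in the integrand. Lemma
\ref{lem-taylor} gives
\[
\Big|G(u)-\sum_{k=0}^{n-1}\lambda^k\sigma_k\Big|
\le\|G'\|_\infty|R_{n-1}|+C(\lambda A)^n.
\]
Therefore, by \eqref{key},
\[
N_p(R_n)\le C(\eps K)^{\frac12}\big(N_p(R_{n-1})+\eps^{\frac n2}N_p(A^n)\big)
\le C(\eps K)^{\frac{n+1}2}.
\]
This proves \eqref{induction}, and with it both theorems. \qed

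\section{The expansion for non-smooth coefficients}\label{sec-irr}

\subsection{The local solution}

Extend $G$ from $I$ to a function $G_0\in C_b^{\max\{n,2\}}(\R)$, and put
$L=\|G_0'\|_\infty$. Since $\bar u^0$ takes values in $[b_-,b_+]$, the terms
$\bar u^k$ are the same for $G$ and $G_0$. Fix $\kappa\in(0,1)$ as in
\eqref{regime}, arbitrary if $i=d=1$, and set
\[
\alpha=\frac\kappa8,\qquad q=\frac{d+2}{\alpha}.
\]
By \eqref{regime}, $\eps K_i\to0$. In view of \eqref{key}, we may thus assume
throughout this section that
\begin{equation}\label{small}
L\eps^{\frac12}N_2(\cI_ig)\le\tfrac12N_2(g)\ \text{ for all }g,
\qquad\text{and, if }i=2,\quad qL\eps^{\frac12}\|\eta\|_{L^2}\le\tfrac12.
\end{equation}
Then the equation $\rho=\bar u^0+\eps^{1/2}\cI_iG_0(\rho)$ has a unique solution
by contraction in $N_2$. Its paths are continuous in $H^{-1}$. For $i=2$, this
is the usual continuity of a stochastic convolution with a contraction semigroup
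and a square integrable Hilbert--Schmidt integrand \cite[Chapter 6]{DZ}. For
$i=1$, the proof of Lemma \ref{lem-barrier} shows that $\rho-\bar u^0$ is even
continuous in $(t,x)$.

The functions with values in $I$ form a closed subset of $H^{-1}$. Let $\tau$ be
the first exit time of $\rho$ from this set, with $\tau=T$ if there is no exit.
It is a stopping time, and the local solution is $u=\rho(\cdot\wedge\tau)$.

Any other local mild solution $(\tilde u,\tilde\tau)$ with values in $I$ is a
restriction of this one. Indeed, the bounded field
$g=\mathbf 1_{[0,\tilde\tau]}(G_0(\tilde u)-G_0(\rho))$ satisfies
$\tilde u-\rho=\eps^{1/2}\cI_ig$ on $[0,\tilde\tau]$. Hence
$|g|\le L\eps^{1/2}|\cI_ig|$, and \eqref{small} forces $g=0$.

\subsection{Supremum estimates}

It remains to show that $\tau=T$ with high probability. We begin with the
factorization argument.

\begin{lemma}\label{lem-factor}
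Let $g$ be bounded and predictable. Put $F=g\psi$ if $i=1$, and
$F=\nabla(g\psi)$ if $i=2$. If
\[
B^2:=\int_0^Tr^{-2\alpha}\|S(r)F\|_q^2\,dr<\infty,
\]
then $\cI_ig$ has a version that is continuous on $[0,T]\times\Td$, vanishes at
$t=0$, and satisfies $\E\sup_{t,x}|\cI_ig|^q\le CB^q$.
\end{lemma}

\begin{proof}
Let $Y(t)=\sum_j\int_0^t(t-s)^{-\alpha}S(t-s)F_j(s)\cdot d\beta_j(s)$. The BDG
inequality at each $(t,x)$, followed by Minkowski's inequality in $L^{q/2}$,
gives $\|Y\|_q\le CB$.

Let $q'$ be the exponent conjugate to $q$. Since
$\|P_t\|_{L^{q'}}\le Ct^{-d/(2q)}$ and $\alpha q>1+d/2$, the kernel
$t^{\alpha-1}P_t(x)$ belongs to $L^{q'}((0,T)\times\Td)$. By H\"older's
inequality, the stochastic Fubini theorem therefore applies at each $(t,x)$.
Together with
$\int_s^t(t-r)^{\alpha-1}(r-s)^{-\alpha}dr=\pi/\sin(\pi\alpha)$, it yields
\[
\cI_ig(t)=\frac{\sin(\pi\alpha)}{\pi}\int_0^t(t-r)^{\alpha-1}S(t-r)Y(r)\,dr.
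\]
The right-hand side is the space-time convolution of a function in $L^{q'}$ with
a function in $L^q$, both supported in $\{t\ge0\}$. It is therefore continuous,
zero at $t=0$, and bounded by $C\|Y\|_{L^q([0,T]\times\Td)}$.
\end{proof}

For conservative noise, we need a bound on the spatial increments of
$f=G_0(\rho)\psi$. Let $p\in\{2,q\}$. By \eqref{psi}, and by Lemma
\ref{lem-cons} together with $D_h\cC=\cC D_h$,
\begin{equation}\label{increments}
\begin{aligned}
\|D_hf\|_p&\le L\|\eta\|_{L^2}\|D_h\rho\|_p+C\|D_h\eta\|_{L^2},\\
\|D_h\rho\|_p&\le\|D_h\bar u^0\|_p+p\,\eps^{\frac12}\|D_hf\|_p.
\end{aligned}
\end{equation}
As $f$ is bounded, \eqref{small} allows us to absorb, and we get
\begin{equation}\label{absorbed}
\|D_hf\|_p\le2L\|\eta\|_{L^2}\|D_h\bar u^0\|_p+C\|D_h\eta\|_{L^2}.
\end{equation}
These bounds, and the existence of $\rho$, hold for every kernel $\eta\in L^2$
satisfying the second condition in \eqref{small}.

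\begin{lemma}[Comparison]\label{lem-comparison}
Let $i=2$, and let $\rho,\tilde\rho$ solve the equation with coefficient $G_0$
and bounded data $u_0\le\tilde u_0$. Then $\rho\le\tilde\rho$ almost everywhere
on $\Omega\times[0,T]\times\Td$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\eps$, $\eta$ and the data.

\textbf{Step 1. Smooth kernels.} Suppose that $\eta$ is smooth. The energy
estimate for the heat equation gives $\|D_h\bar u^0\|_2\le|h|\,\|u_0\|_{L^2}$.
By \eqref{absorbed} and \eqref{increments} with $p=2$, both $\rho$ and
$\tilde\rho$ lie in $L^2(\Omega\times[0,T];H^1)$. Put $w=\rho-\tilde\rho$ and
$\Gamma=G_0(\rho)-G_0(\tilde\rho)$, so that
\[
\nabla\Gamma=G_0'(\rho)\nabla w
 +\big(G_0'(\rho)-G_0'(\tilde\rho)\big)\nabla\tilde\rho.
\]
Using \eqref{psi}, $|\Gamma|\le L|w|$ and $\eps L^2\|\eta\|_{L^2}^2\le1$, we find
\[
\frac\eps2|\nabla(\Gamma\psi)|^2
\le\frac\eps2\Big(L\|\eta\|_{L^2}|\nabla w|+C|w|(1+|\nabla\tilde\rho|)\Big)^2
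\le|\nabla w|^2+Cw^2(1+|\nabla\tilde\rho|^2).
\]
Fix a continuous probability density $\chi$ supported in $[0,1]$. For
$\theta>0$, let $\phi_\theta$ vanish on $(-\infty,0]$ and satisfy
$\phi_\theta''=\theta^{-1}\chi(\cdot/\theta)$. Then
$y^2\phi_\theta''(y)\le C\theta$, and $\phi_\theta(y)\to\max\{y,0\}$ as
$\theta\to0$. Since $w(0)\le0$, It\^o's formula gives, for almost every $t$,
\[
\E\int_{\Td}\phi_\theta(w(t))
=\E\int_0^t\!\!\int_{\Td}\phi_\theta''(w)
 \Big(\frac\eps2|\nabla(\Gamma\psi)|^2-|\nabla w|^2\Big)
\le C\theta\,\big(T+\|\nabla\tilde\rho\|_2^2\big).
\]
To justify the equality, apply the scalar It\^o formula to $S(r)w$ at each $x$,
integrate by parts, and let $r\to0$. All terms converge because $\phi_\theta''$
is bounded and continuous and $w,\Gamma\psi\in L^2(\Omega\times[0,T];H^1)$.
Letting $\theta\to0$ gives $w\le0$.

\textbf{Step 2. General kernels.} Let $\rho^r$ be the solution with the smooth
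kernel $S(r)\eta$, whose $L^2$-norm is at most that of $\eta$. Lemma
\ref{lem-cons}, Parseval's identity and \eqref{small} give
\[
\|\rho^r-\rho\|_2\le\tfrac12\|\rho^r-\rho\|_2+C\|S(r)\eta-\eta\|_{L^2}.
\]
Hence $\rho^r\to\rho$ as $r\to0$, and likewise for $\tilde\rho$. The inequality
of Step 1 passes to the limit.
\end{proof}

Put $\tilde K=1$ if $i=d=1$, and $\tilde K=\delta^{-\kappa}K_i$ otherwise.

\begin{lemma}\label{lem-barrier}
There are continuous random fields $z_\pm$ on $[0,T]\times\Td$, vanishing at
$t=0$, such that $\E\sup_{t,x}|z_\pm|^q\le C(\eps\tilde K)^{q/2}$ and, almost
surely, for every $t\in[0,T]$,
\[
b_-+z_-(t)\le\rho(t)\le b_++z_+(t)\qquad\text{a.e. on }\Td.
\]
\end{lemma}

\begin{proof}
\textbf{Non-conservative noise.} Take
$z_\pm=\rho-\bar u^0=\eps^{1/2}\cI_1G_0(\rho)$. The inequalities hold because
$b_-\le\bar u^0\le b_+$. Apply Lemma \ref{lem-factor} with $g=G_0(\rho)$. By
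\eqref{slice} and \eqref{sum},
\[
B^2\le C\int_0^Tr^{-2\alpha}\|S(r)\eta\|_{L^2}^2\,dr
\le C\Big(1+\sum_{k\ne0}|k|^{\frac\kappa2-2}\hat\eta(k)^2\Big)\le C\tilde K.
\]
Here \eqref{sum} applies because $4m\ge d-1$.

\textbf{Conservative noise.} Let $\rho_\pm$ be the solutions with the constant
data $b_\pm$, and take $z_\pm=\rho_\pm-b_\pm=\eps^{1/2}\cI_2G_0(\rho_\pm)$. For
constant data, the first term on the right of \eqref{absorbed} vanishes. Since
$|e^{\mathrm iy}-1|^2\le4|y|^\kappa$ and $4m\ge d+1$, the field
$f=G_0(\rho_\pm)\psi$ satisfies
\[
\|D_hf\|_q^2\le C\|D_h\eta\|_{L^2}^2
\le C|h|^\kappa\sum_{k\ne0}|k|^\kappa\hat\eta(k)^2\le C|h|^\kappa\tilde K.
\]
Let $H_r$ be the heat kernel of $\R^d$. Its gradient has mean zero, so
$\nabla S(r)f=\int_{\R^d}\nabla H_r(h)\,D_{-h}f\,dh$. Consequently
$\|\nabla S(r)f\|_q^2\le Cr^{\kappa/2-1}\tilde K$, and
\[
B^2\le C\tilde K\int_0^Tr^{\frac\kappa4-1}\,dr\le C\tilde K.
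\]
Lemma \ref{lem-factor} gives the stated properties of $z_\pm$. Lemma
\ref{lem-comparison} gives the inequalities for almost every $t$, and the
continuity of $\rho$ in $H^{-1}$ extends them to every $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main-3}}

By Lemma \ref{lem-barrier}, $\rho$ cannot leave $I$ as long as
$\sup_x|z_\pm|\le\gamma$. Since $z_\pm$ are continuous and vanish at $t=0$, we
have $\tau>0$ almost surely. Markov's inequality and \eqref{regime} give
\[
\PP(\tau<T)\le C\gamma^{-q}(\eps\tilde K)^{\frac q2}\to0.
\]
On the event $\{\tau=T\}$ we have $u=\rho$. Let $X=|R_n(t,x)|$ if $i=1$, and
$X=\|R_n\|_{L^p([0,T]\times\Td)}$ if $i=2$. Theorem \ref{main-1} or
\ref{main-2}, applied to $\rho$ and $G_0$, shows that for every $\theta>0$
\[
\PP\big(\eps^{-\frac n2}X>\theta\big)
\le\PP(\tau<T)+C\theta^{-p}\big(\eps K_i^{n+1}\big)^{\frac p2}\to0.
\]
This proves (i) and (ii). \qed

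\section{Applications}\label{sec-app}

The four models treated in \cite{GWZ} are covered as follows.

\begin{example}[Dawson--Watanabe and Dean--Kawasaki equations]
Let $G(u)=\sqrt u$ and $0<\gamma<b_-$. Then $G$ is smooth on $I$, and Theorem
\ref{main-3} applies to \eqref{SHE1} and \eqref{SHE2}, respectively.
\end{example}

\begin{example}[Fleming--Viot equation and symmetric simple exclusion]
Let $G(u)=\sqrt{u(1-u)}$ and $0<\gamma<\min\{b_-,1-b_+\}$. Theorem \ref{main-3}
again applies to \eqref{SHE1} and \eqref{SHE2}, respectively.
\end{example}

For the two conservative models, the expansion of order $n\ge1$ holds under the
single condition $\eps\delta^{-(n+1)d}\to0$.

\end{document}
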